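\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[subsection]{Remark}

\def\A{\mathbf A}
\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\P{\mathbf P}
\def\an{{\mathrm{an}}}
\DeclareMathOperator{\PGL}{PGL}
\let\emptyset\varnothing

\title[A short proof of non-archimedean Ax-Lindemann]
{A short proof of the non-archimedean Ax-Lindemann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ax-Lindemann theorem of Chambert-Loir and
Loeser for products of Mumford curves. It uses neither point counting nor
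differential equations. The Schottky groups need not be arithmetic, and the
maximal algebraic subvarieties are shown to be geodesic, which is stronger
than flat.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By the theorem of Lindemann and Weierstrass, algebraic relations between the
exponentials of algebraic numbers can only come from $\Q$-linear relations
between these numbers. Ax's work~\cite{ax} contains the corresponding fact
for algebraic functions. Its geometric form says that the maximal irreducible
algebraic subvarieties in the preimage of a subvariety of $(\C^\times)^n$
under the exponential map are translates of rational linear subspaces.
Pila~\cite{pila2011} proved a similar statement for the modular
function~$j$, on his way to the Andr\'e--Oort conjecture for~$\C^n$.

Chambert-Loir and Loeser \cite[theorem~2.7]{cll} then obtained a $p$-adic
counterpart, for the Schottky uniformization $\pi\colon\Omega\to X^\an$ of a
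product~$X$ of Mumford curves of genus at least~$2$. It asserts that the
maximal irreducible algebraic subvarieties of $\pi^{-1}(V^\an)$, for
$V\subset X$, are geometrically \emph{flat}: they are obtained by fixing some
coordinates and relating others by homographies. Their proof counts rational
points in a subanalytic set by means of the $p$-adic Pila--Wilkie theorem of
Cluckers, Comte and Loeser~\cite{ccl}. Because heights are involved, the
Schottky groups have to be arithmetic, that is, represented by matrices with
algebraic entries.

\subsection{}
This note proves their theorem directly, and without that hypothesis
(theorem~\ref{mt}). After a reduction to curves, the argument has two steps.

The first is a rigidity property. Unless one of its coordinates can be varied
freely inside $\pi^{-1}(V^\an)$, an algebraic curve in $\pi^{-1}(V^\an)$ has
a projection to two coordinates which passes through infinitely many pairs of
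limit points. Now a limit set acquires no new point when the valued field is
enlarged. This projection is therefore defined over the ground field, however
large the field of definition of the curve may be
(proposition~\ref{prop.rigid}).

The second is a finiteness property. The translates of the curve, marked by a
point in a fundamental domain, are parameterized by a noetherian ring, and
lying in $\pi^{-1}(V^\an)$ is a closed condition on them. We apply rigidity at
finitely many generic points and find that some plane projection of the curve
is stabilized by a subgroup of finite index of a Schottky group
(proposition~\ref{prop.finite}). It is then the graph of a homography.

\subsection{}
Looking at the limit set and aiming for a large stabilizer are ideas taken
from~\cite{pila2011} and~\cite{cll}. The ramification argument of
corollary~\ref{coro.homography} is a simple case of those in~\cite{pila2013}
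and \cite[\S7]{cll}. The use of a family of pointed algebraic subvarieties in
place of counting is due to Mok~\cite{mok}, who treated non-arithmetic ball
quotients by complex analytic means; see also~\cite{mpt}. Testing the
inclusion of a germ on its successive derivatives is a standard device. As far
as we know, the use of the rationality of the limit set at a generic point of
such a family is new.

We know of no proof of the theorem in the literature other than that
of~\cite{cll}, apart from the case of Shimura curves, which can be reduced to
complex results \cite[\S3.6]{cll}. Over~$\C$, counting can also be avoided by
the differential methods of Casale, Freitag and Nagloo~\cite{cfn} and of these
authors with Bl\'azquez-Sanz~\cite{bcfn}. For the Drinfeld $j$-function,
Binyamini, Novikov and Saettone have developed both the counting
method~\cite{bns1} and the differential one~\cite{bns2}. A differential proof
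for Mumford curves would go through the uniformizing equation, its Galois
group, an Ax--Schanuel theorem for principal connections, and a description of
the subvarieties on which the Galois group drops. None of these is needed
here. Apart from the foundations of analytic geometry and of Schottky groups,
we only quote a form of Bertini's theorem and B.~H.~Neumann's lemma on
coverings by cosets.

\section{Statement of the theorem}

\subsection{Analytic spaces}
Let $F$ be a finite extension of~$\Q_p$ inside $k=\C_p$. The letter~$K$ always
stands for an algebraically closed complete valued extension of~$k$. Analytic
spaces are strictly analytic spaces in Berkovich's sense~\cite{berkovich}, and
a subscript denotes extension of scalars. Subvarieties are closed and reduced.

The following standard facts will be used freely (see
\cite{berkovich,bgr} and, for irreducible components,
\cite{conrad,ducros}). Affinoid algebras are noetherian, so any intersection
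of Zariski closed subsets is Zariski closed. In a $K$-analytic space the
$K$-points are dense. The irreducible components of a space form a locally
finite family. A smooth connected space is irreducible, and the proper Zariski
closed subsets of an irreducible space have smaller dimension. Finally, being
of pure dimension~$d$ is preserved by analytification, by extension of scalars
and by passing to a non-empty open subset.

\subsection{Schottky groups and limit sets}\label{ss.schottky}
A \emph{Schottky group} is a subgroup~$\Gamma$ of $\PGL(2,F)$ that is
discrete, finitely generated and torsion free. Its \emph{limit
set}~$\mathscr L_\Gamma$ consists of the limits of convergent sequences
$(\gamma_m b)$, with $b\in\P_1(k)$ and pairwise distinct $\gamma_m\in\Gamma$.
Put $\Omega_\Gamma=\P_1^\an\setminus\mathscr L_\Gamma$. We need two results
from \cite[I, \S\S1, 3 and~4]{gvdp}.
\begin{enumerate}
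\item[(S1)] The group~$\Gamma$ is free. The set $\mathscr L_\Gamma$ is a
compact invariant subset of~$\P_1(F)$, and it is infinite if the rank
of~$\Gamma$ is at least~$2$.
\item[(S2)] There is an affinoid domain $\mathfrak F\subset\Omega_{\Gamma,k}$,
the complement of finitely many open disks in the projective line, whose
translates under~$\Gamma$ cover~$\Omega_{\Gamma,k}$.
\end{enumerate}
By~(S1), for every~$K$ the complement of $\Omega_{\Gamma,K}$ in
$(\P_1)_K^\an$ is the same subset $\mathscr L_\Gamma$ of~$\P_1(F)$.

\subsection{Quotients}
Let $\Gamma_1,\dots,\Gamma_n$ be Schottky groups of rank at least~$2$ in
$\PGL(2,F)$, and write $\mathscr L_i$ and~$\Omega_i$ for
$\mathscr L_{\Gamma_i}$ and~$\Omega_{\Gamma_i}$. The quotient
$\Omega_i/\Gamma_i$ is the analytification of a projective curve~$X_i$
\cite[III, (2.2)]{gvdp}. Put $\Gamma=\prod\Gamma_i$, $\Omega=\prod\Omega_i$,
$X=\prod X_i$, and let $\pi\colon\Omega\to X^\an$ be the quotient map.

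\subsection{Flat and geodesic subvarieties}\label{ss.flat}
We keep the terminology of~\cite{cll}. An \emph{irreducible algebraic
subvariety} of~$\Omega$ is an irreducible component of $Y^\an\cap\Omega$ for
some subvariety~$Y$ of~$(\P_1^n)_F$; the same definition applies over~$k$. A
subvariety of~$\Omega_k$ is \emph{flat} if it is cut out by equations of the
two types
\begin{enumerate}
\item $x_j=a$, with $a\in\Omega_j(k)$;
\item $x_j=h x_i$, with $i\neq j$ and $h\in\PGL(2,F)$.
\end{enumerate}
It is \emph{geodesic} if in addition, in each equation of type~(2), the groups
$h\Gamma_ih^{-1}$ and~$\Gamma_j$ are commensurable.

\begin{theo}\label{mt}
Let $V$ be a subvariety of~$X$, and let $W$ be maximal among the irreducible
algebraic subvarieties of~$\Omega$ contained in $\pi^{-1}(V^\an)$. Then the
irreducible components of~$W_{\C_p}$ are geodesic, and in particular flat.
\end{theo}

Theorem~2.7 of~\cite{cll} is the flatness assertion for arithmetic
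groups~$\Gamma_i$.

Section~\ref{sec.complements} contains three elementary lemmas. The rigidity
and finiteness steps occupy sections~\ref{sec.rigid} and~\ref{sec.aut}, and
the theorem is deduced from them in section~\ref{sec.proof}.

\section{Complements on Schottky groups and analytic spaces}
\label{sec.complements}

\begin{lemm}\label{lemm.schottky}
Let $\Delta$ and $\Delta'$ be Schottky groups of rank at least~$2$.
\begin{enumerate}
\item A subgroup of finite index of~$\Delta$ is a Schottky group of rank at
least~$2$ with the same limit set.
\item The group~$\Delta$ has no finite orbit in~$\P_1(k)$.
\item If $h\in\PGL(2,k)$ and $h\Delta h^{-1}$ is commensurable with~$\Delta'$,
then $h\mathscr L_\Delta=\mathscr L_{\Delta'}$ and $h\in\PGL(2,F)$.
\item For $a\in\Omega_\Delta(k)$, the closure of~$\Delta a$
contains~$\mathscr L_\Delta$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The rank is given by Schreier's formula. The limit set is unchanged because
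any sequence in~$\Delta$ has a subsequence in a single right coset.

(2) The stabilizer of a point is solvable, so it has infinite index by~(1).

(3) The equality follows from~(1). Thus $h$ maps three points of~$\P_1(F)$
into~$\P_1(F)$, and is defined over~$F$.

(4) Let $\xi=\lim\gamma_m b$ be a limit point. Represent the~$\gamma_m$ by
matrices of norm~$1$ over~$F$. After extraction, they converge to a nonzero
matrix, which has rank one since $\Delta$ is discrete. Let
$\alpha,\beta\in\P_1(F)$ be its image and its kernel. Then
$\gamma_m x\to\alpha$ for $x\neq\beta$ and, as one sees on the adjugate
matrices, $\gamma_m^{-1}x\to\beta$ for $x\neq\alpha$. So $\alpha$ and~$\beta$
are limit points. They differ from~$a$, hence both belong to the closed
invariant set~$\overline{\Delta a}$. If $b\neq\beta$ then $\xi=\alpha$, and if
$b=\beta$ then $\xi\in\overline{\Delta\beta}\subset\overline{\Delta a}$.
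\end{proof}

\begin{lemm}\label{lemm.identity}
Let $C$ be a smooth connected projective curve over~$K$, and let
$U\subset C^\an$ be an open set whose complement consists of $K$-points. Then
$U$ is dense and connected. A Zariski closed subset of~$U$ which is not
discrete is equal to~$U$.
\end{lemm}
\begin{proof}
A point $\xi\in C(K)$ has a basis of neighborhoods that are closed disks. The
boundary of such a disk is a single point, which is not a $K$-point. This
gives the density. Any two points of~$U$ are joined by an injective path
in~$C^\an$ \cite[theorems 3.2.1 and~3.4.8]{berkovich}. This path avoids every
$\xi\notin U$, for otherwise it would pass twice through the boundary of a
small disk around~$\xi$. Thus $U$ is connected. Being smooth, it is
irreducible of dimension one, and the last assertion follows.
\end{proof}

\begin{lemm}\label{lemm.generic}
Let $A$ be a strictly $k$-affinoid algebra, $R$ an $A$-algebra and
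$\mathfrak p$ a prime ideal of~$R$. For some field~$K$, there is a morphism of
$k$-algebras $R\to K$ with kernel~$\mathfrak p$ which is bounded on~$A$.
\end{lemm}
\begin{proof}
By Noether normalization \cite[6.1.2]{bgr}, the image~$A'$ of~$A$
in~$R/\mathfrak p$ is finite over a Tate subalgebra
$k\langle t_1,\dots,t_d\rangle$. The Gauss norm of this subalgebra is
multiplicative, so it extends to an absolute value on an algebraic closure of
the fraction field of~$R/\mathfrak p$. Let $K$ be the completion. The absolute
value is bounded on~$A'$ because $A'$ is, as a Banach module, a quotient of
some $k\langle t_1,\dots,t_d\rangle^r$.
\end{proof}

\section{Curves in an invariant subset}\label{sec.rigid}

\subsection{}\label{ss.lands}
From now on, $Z$ is a $\Gamma$-invariant Zariski closed subset of~$\Omega_k$.
When an index~$i$ has been singled out, a prime indicates that the $i$th factor
is omitted, and we write $x=(x_i,x')$. For $a\in\Omega_i(k)$, let
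$Z_a\subset\Omega'_k$ be the preimage of~$Z$ under $x'\mapsto(a,x')$. It is
Zariski closed and $\Gamma'$-invariant. Therefore
\[ Z^i=\Omega_{i,k}\times\bigcap_{a\in\Omega_i(k)}Z_a \]
is Zariski closed and $\Gamma$-invariant. Looking at $k$-points, we see that
$Z^i\subset Z$. It is the part of~$Z$ where the $i$th coordinate can be varied
freely.

Let $C$ be a smooth connected projective curve over~$K$ and let
$w\colon C\to(\P_1^n)_K$ be a morphism. We say that $w$ \emph{lands in~$Z$} if
it maps some non-empty open subset of~$C^\an$ into~$Z_K$. In that case its
constant components avoid the corresponding limit sets, so the complement of
$w^{-1}(\Omega_K)$ consists of $K$-points. By lemma~\ref{lemm.identity}, $w$
then maps all of $w^{-1}(\Omega_K)$ into~$Z_K$.

\begin{prop}\label{prop.rigid}
Assume that $w$ has no constant component, and that it lands in~$Z$ but not
in~$Z^1$. Then there are an index $j\neq1$ and an irreducible curve
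$E\subset(\P_1^2)_k$ such that the image of $(w_1,w_j)$ is~$E_K$.
\end{prop}
\begin{proof}
Single out the index~$1$ and put $U=(w')^{-1}(\Omega'_K)$. We claim that
$w_1(U)$ does not meet~$\mathscr L_1$.

Suppose that $\xi\in U$ and $w_1(\xi)\in\mathscr L_1$; then $\xi\in C(K)$. Let
$a\in\Omega_1(k)$. The nonconstant map~$w_1$ is open on $K$-points. By
lemma~\ref{lemm.schottky}(4), each neighborhood of~$\xi$ in~$U$ thus contains a
$K$-point~$t$ with $w_1(t)\in\Gamma_1a$, and necessarily $t\neq\xi$. The point
$w(t)$ lies in~$\Omega_K$, hence in~$Z_K$. By invariance, so does
$(a,w'(t))$. The Zariski closed subset $(w')^{-1}(Z_{a,K})$ of~$U$ therefore
accumulates at~$\xi$, and equals~$U$ by lemma~\ref{lemm.identity}. As this
holds for every~$a$, the morphism~$w$ lands in~$Z^1$. This contradiction proves
the claim.

Since $w_1$ is surjective, each point of the infinite set~$\mathscr L_1$ is of
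the form~$w_1(\xi)$, and the claim gives $w_j(\xi)\in\mathscr L_j$ for some
$j\neq1$. So, for a suitable~$j$, the image of $(w_1,w_j)$ contains an infinite
subset~$S$ of $\mathscr L_1\times\mathscr L_j\subset\P_1(k)^2$. This image is
an irreducible curve, hence is the Zariski closure of~$S$ over~$K$. We take
for~$E$ the Zariski closure of~$S$ over~$k$.
\end{proof}

\section{Stabilizers of plane projections}\label{sec.aut}

\subsection{}
In this section, $C$ is a smooth connected projective curve over~$k$, and
$z\colon C\to(\P_1^n)_k$ is a morphism without constant component which lands
in~$Z$ but not in~$Z^1$. For $j\neq1$, let $B_j\subset(\P_1^2)_k$ be the image
of~$(z_1,z_j)$, let $H_j$ be its stabilizer in $\Gamma_1\times\Gamma_j$, and
let $\Delta_j$ be the projection of~$H_j$ to~$\Gamma_1$.

\begin{prop}\label{prop.finite}
One of the groups~$\Delta_j$ has finite index in~$\Gamma_1$.
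\end{prop}
\begin{proof}
If a group is the union of finitely many cosets of subgroups, then one of
these subgroups has finite index \cite[lemma~4.1]{neumann}. We shall cover
$\Gamma_1$ by finitely many cosets of the~$\Delta_j$.

\medskip\noindent\emph{The parameter space.}
After conjugation in $\PGL(2,F)$, we may assume that $\infty\in\mathscr L_i$
for all~$i$. Choose $\mathfrak F_i\subset\Omega_{i,k}$ as in~(S2). Then
$\mathfrak F=\prod\mathfrak F_i$ is an affinoid domain in~$(\A^n_k)^\an$; let
$A$ be its algebra. Let $C_0$ be a non-empty affine open subset of~$C$ carrying
a nowhere vanishing vector field~$\partial$. Put $G=\PGL(2)^n_k$ and consider
\[ \mu\colon G\times C_0\to(\P_1^n)_k,\qquad (g,c)\mapsto g\cdot z(c). \]
The variety $M=\mu^{-1}(\A^n)$ is affine, and
$\mathfrak M=\mu^{-1}(\mathfrak F)$ is an analytic domain in~$M^\an$. Let $R$
be the ring of functions on~$\mathfrak M$ generated by~$\mu^*A$ and by the
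regular functions on~$M$. It is a finitely generated $A$-algebra, hence is
noetherian. It is stable under~$\partial$, viewed as a vector field on
$G\times C_0$, because
\[ \partial(\mu^*f)=\sum_{i=1}^n
   \mu^*\Bigl(\frac{\partial f}{\partial x_i}\Bigr)\,\partial(\mu^*x_i)
   \qquad (f\in A) \]
and the functions $\mu^*x_i$ are regular on~$M$.

Let $I\subset R$ be the ideal generated by all $\partial^r(\mu^*f)$, where
$r\geq0$ and $f\in A$ vanishes on $Z\cap\mathfrak F$. For every field~$K$ and
every $(g,c)\in\mathfrak M(K)$, we have
\begin{equation}\label{eq.closed}
 \text{$g\cdot z$ lands in~$Z$}\quad\Longleftrightarrow\quad
 \text{$I$ vanishes at~$(g,c)$}.
\end{equation}
Indeed, $\mathfrak F_K$ is a neighborhood of its $K$-point $g\cdot z(c)$. So
$g\cdot z$ lands in~$Z$ if and only if the functions
$t\mapsto f(g\cdot z(t))$ vanish near~$c$. In characteristic zero, this means
that all their derivatives vanish at~$c$. Starting from~$Z^1$ instead of~$Z$,
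we get an ideal~$I^1$ with the analogous property.

\medskip\noindent\emph{The translates under~$\Gamma$.}
Let $\Sigma$ be the set of points $(\gamma,c)\in\mathfrak M(k)$ with
$\gamma\in\Gamma$. As $Z$ and~$Z^1$ are invariant, each $\gamma\cdot z$ lands
in~$Z$ and not in~$Z^1$. Thus $I$ vanishes at every point of~$\Sigma$, and
$I^1$ at none.

The map $\Sigma\to\Gamma_1$, $(\gamma,c)\mapsto\gamma_1$, is surjective.
Indeed, given $\gamma_1\in\Gamma_1$, the set
$z_1^{-1}(\gamma_1^{-1}\mathfrak F_1)$ has non-empty interior. It therefore
contains a $k$-point~$c$ of the dense open set
$C_0^\an\cap z^{-1}(\Omega_k)$. For $i\neq1$, property~(S2) then provides
$\gamma_i\in\Gamma_i$ with $\gamma_iz_i(c)\in\mathfrak F_i$.

Let $J\subset R$ be the ideal of functions vanishing on~$\Sigma$. For each of
the finitely many prime ideals~$\mathfrak p$ that are minimal over~$J$, let
$\Sigma_{\mathfrak p}$ be the set of points of~$\Sigma$ at which $\mathfrak p$
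vanishes. These sets cover~$\Sigma$. It remains to show that each non-empty
$\Sigma_{\mathfrak p}$ is mapped into a single coset of some~$\Delta_j$.

\medskip\noindent\emph{The generic points.}
Fix such a prime~$\mathfrak p$. We have $I\subset J\subset\mathfrak p$, while
$I^1\not\subset\mathfrak p$ because $\Sigma_{\mathfrak p}\neq\emptyset$. Let
$\chi\colon R\to K$ be given by lemma~\ref{lemm.generic}. On the regular
functions of~$M$ it defines a point $(g,c)\in M(K)$, and on~$A$ it defines a
point of~$\mathfrak F(K)$. The latter has coordinates $\chi(\mu^*x_i)$, so it
is $\mu(g,c)$. Hence $(g,c)\in\mathfrak M(K)$, and $\chi$ is the evaluation at
this point. In particular, an element of~$R$ vanishes at $(g,c)$ if and only if
it belongs to~$\mathfrak p$.

By~\eqref{eq.closed} and its analogue for~$I^1$, the morphism $g\cdot z$ lands
in~$Z$ but not in~$Z^1$. Proposition~\ref{prop.rigid} gives an index $j\neq1$
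and an irreducible curve~$E$, defined over~$k$, such that
$(g_1,g_j)\cdot B_{j,K}=E_K$. The conditions
\[ (h_1,h_j)\cdot b\in E\qquad\text{for all $b\in B_j(k)$} \]
on $h\in G$ are expressed by the vanishing of regular functions on~$G$ with
coefficients in~$k$. Seen in~$R$, these functions vanish at~$(g,c)$, so they
belong to~$\mathfrak p$ and vanish on~$\Sigma_{\mathfrak p}$. Consequently
$(\gamma_1,\gamma_j)\cdot B_j=E$ for all
$(\gamma,t)\in\Sigma_{\mathfrak p}$. These pairs $(\gamma_1,\gamma_j)$ lie in
one left coset of~$H_j$, and so the elements~$\gamma_1$ lie in one left coset
of~$\Delta_j$.
\end{proof}

\begin{coro}\label{coro.homography}
There are $j\neq1$ and $h\in\PGL(2,k)$ such that $z_j=hz_1$ and such that
$\Gamma_1\cap h^{-1}\Gamma_jh$ has finite index in~$\Gamma_1$.
\end{coro}
\begin{proof}
Choose $j$ so that $\Delta_j$ has finite index. The group~$H_j$ acts on the
normalization~$\widetilde B$ of~$B_j$, and the two projections
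$q_1,q_j\colon\widetilde B\to\P_1$ are equivariant and nonconstant. The points
where one of them ramifies form a finite $H_j$-invariant set. Its image
under~$q_1$ is finite and $\Delta_j$-invariant, hence empty by
lemma~\ref{lemm.schottky}(1) and~(2). By the Riemann--Hurwitz formula, $q_1$
and~$q_j$ are isomorphisms. So $B_j$ is the graph of the homography
$h=q_j\circ q_1^{-1}$, and $\Delta_j=\Gamma_1\cap h^{-1}\Gamma_jh$.
\end{proof}

\section{Proof of theorem~\ref{mt}}\label{sec.proof}

\subsection{}\label{ss.type}
Say that a subvariety~$T$ of~$(\P_1^n)_k$ is \emph{of geodesic type} if, for
some set~$N$ of indices, it is defined by one equation for each $j\notin N$,
of one of the following forms: either $x_j=a$ with $a\in\Omega_j(k)$, or
$x_j=hx_i$ with $i\in N$, $h\in\PGL(2,F)$ and $h\Gamma_ih^{-1}$ commensurable
with~$\Gamma_j$.

In that case $T^\an\cap\Omega_k$ is geodesic. By
lemma~\ref{lemm.schottky}(3), it is isomorphic to
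$\prod_{i\in N}\Omega_{i,k}$. This product is connected, by induction: the
projection omitting one factor has a section, and its fibers are connected by
lemma~\ref{lemm.identity}. Being smooth, $T^\an\cap\Omega_k$ is thus
irreducible.

\begin{prop}\label{prop.curves}
Let $C$ be a smooth connected projective curve over~$k$, and let
$z\colon C\to(\P_1^n)_k$ land in~$Z$. Then $z(C)$ is contained in a
subvariety~$T$ of geodesic type such that $T^\an\cap\Omega_k\subset Z$.
\end{prop}
\begin{proof}
We use induction on~$n$, for all families $(\Gamma_i)$ and all~$Z$ at once.
The case $n=0$ is trivial.

If some $z_i$ is a constant~$a$, then $z'$ lands in~$Z_a$. Induction gives a
subvariety~$T'$, and we take $T=\{a\}\times T'$. If $z$ lands in some~$Z^i$,
then $z'$ lands in $\bigcap_aZ_a$. Induction again gives~$T'$, and we take
$T=\P_1\times T'$.

Assume that neither happens. Write $i\preceq j$ if $z_j=hz_i$ for a
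homography~$h$, necessarily unique, such that $\Gamma_i\cap h^{-1}\Gamma_jh$
has finite index in~$\Gamma_i$. This relation is transitive. By
corollary~\ref{coro.homography}, applied after renumbering, every~$i$
satisfies $i\preceq j$ for some $j\neq i$. Following these relations until an
index repeats, we find $i\neq j$ with $i\preceq j\preceq i$. The two
homographies involved are inverse to each other. Hence $z_i=hz_j$, where
$h\Gamma_jh^{-1}$ is commensurable with~$\Gamma_i$. By
lemma~\ref{lemm.schottky}(3), $h\in\PGL(2,F)$ and $h\Omega_j=\Omega_i$.

Single out the index~$i$ and define $\iota\colon\P_1^{n-1}\to\P_1^n$ by
$\iota(x')=(hx_j,x')$. Then $z=\iota\circ z'$ and
$\iota^{-1}(\Omega)=\Omega'$. Replace $\Gamma_j$ by its subgroup of finite
index $\Gamma_j\cap h^{-1}\Gamma_ih$; this changes neither~$\Omega_j$ nor the
notion of geodesic type. Now $\iota^{-1}(Z)$ is $\Gamma'$-invariant, and $z'$
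lands in it. Induction gives~$T'$, and we take $T=\iota(T')$. It is of geodesic
type because commensurability is transitive.
\end{proof}

\begin{coro}\label{coro.hull}
Let $Y$ be an irreducible subvariety of~$(\P_1^n)_k$ such that $Z$ contains a
non-empty open subset~$O$ of~$Y^\an$. Then $Y$ is contained in a
subvariety~$T$ of geodesic type such that $T^\an\cap\Omega_k\subset Z$.
\end{coro}
\begin{proof}
If $Y$ is a point, take $T=Y$. Otherwise, choose a finite set $S\subset Y(k)$
which meets~$O$ and has the same linear span as~$Y$ in the Segre embedding
of~$\P_1^n$. By Bertini's theorem, any finite set of closed points of an
irreducible $k$-variety of positive dimension lies on an irreducible curve in
that variety (see \cite[corollary~1.9]{cp}). Let $z\colon C\to Y$ be the
normalization of such a curve through~$S$. It lands in~$Z$, since
$z^{-1}(O)\neq\emptyset$. Let $T$ be given by proposition~\ref{prop.curves}.
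Its equations have degree at most one in each variable, so $T$ is a linear
section of the Segre variety. It contains~$S$, and therefore contains~$Y$.
\end{proof}

\subsection{End of the proof}
Let $V$ and~$W$ be as in theorem~\ref{mt}, and put
$Z=\pi^{-1}(V^\an)_k$. Write $W$ as an irreducible component of
$Y^\an\cap\Omega$, where $Y\subset(\P_1^n)_F$ may be taken irreducible, and let
$d=\dim Y=\dim W$.

Let $W_0$ be an irreducible component of~$W_k$. It has dimension~$d$ and lies
in~$Y_0^\an$ for some irreducible component~$Y_0$ of~$Y_k$. It is thus an
irreducible component of $Y_0^\an\cap\Omega_k$, and contains a non-empty open
subset of~$Y_0^\an$. Corollary~\ref{coro.hull} gives a subvariety
$T\supset Y_0$ of geodesic type with $T^\an\cap\Omega_k\subset Z$.

The constants in the equations of~$T$ are values of coordinates that are
constant on~$Y_0$, so they are algebraic over~$F$. Hence $T$ is defined over a
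finite extension of~$F$. Its image~$Y_1$ in~$(\P_1^n)_F$ is then an irreducible
subvariety of dimension $\dim T$ which contains~$Y$, and $T^\an\to Y_1^\an$ is
surjective. It follows that
\[ W\subset Y_1^\an\cap\Omega\subset\pi^{-1}(V^\an). \]
By maximality, $W$ is an irreducible component of $Y_1^\an\cap\Omega$, so that
$\dim T=d$. Now $W_0$ is a Zariski closed subset of dimension~$d$ of
$T^\an\cap\Omega_k$, which is irreducible of dimension~$d$
by~\S\ref{ss.type}. Therefore $W_0=T^\an\cap\Omega_k$ is geodesic. \qed

\begin{rema}
Let $W_0$ be maximal among the irreducible algebraic subvarieties
of~$\Omega_{\C_p}$ contained in $\pi^{-1}(V^\an)_{\C_p}$, with no assumption on
its field of definition. Corollary~\ref{coro.hull} places it inside an
irreducible geodesic subvariety of $\pi^{-1}(V^\an)_{\C_p}$, so $W_0$ is itself
geodesic. This is the extension suggested in \cite[remark~9.4]{cll}.
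\end{rema}

\end{document}
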